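\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Degenerate diffusion with supercritical drifts]{Continuity for degenerate diffusion equations\\ with stationary supercritical drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

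\begin{abstract}
We study bounded nonnegative solutions of
\[
u_t=\Delta u^m+\nabla\cdot(B(x)\,u),\qquad m\ge1,
\]
obtained by smooth approximation, when $B$ is divergence-free and lies in the supercritical region $L^q$, $1\le q<d$. In the plane, solutions with smooth initial data remain continuous for every $m\geq 1$ and every $B\in L^1_{\rm loc}$. In higher dimensions this fails for every $m\ge1$ and every $q<d$. For $d=2$ and $m<3q/(q+1)$ we also prove a local logarithmic modulus of continuity that requires nothing of the initial or boundary data.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the continuity of bounded nonnegative solutions of
\begin{equation}\label{PME}
u_t=\Delta u^m+\nabla\cdot(B\,u),\qquad \nabla\cdot B=0,
\end{equation}
where $m\ge1$ and $x\in\R^d$. The equation describes a density that diffuses while it is carried by an incompressible flow. For $m>1$ the diffusion degenerates where $u$ vanishes. Equations of this form occur, for example, in models of bacteria swimming in a fluid \cite{CHKK}. We write $K_r=\{|x|<r\}$ and $Q_r=K_r\times(-r^2,0]$.

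The function $u(rx,r^2t)$ solves \eqref{PME} with the drift $rB(rx,r^2t)$, whose $L^p_tL^q_x$ norm is $r^{1-2/p-d/q}$ times that of $B$. The drift is called \emph{subcritical}, \emph{critical} or \emph{supercritical} according as $2/p+d/q$ is less than, equal to or greater than $1$. Following work of DiBenedetto \cite{DB} and of Kim and Zhang \cite{KZ}, Hwang and Zhang \cite{HZ} proved H\"older continuity in the subcritical region. In the critical region they obtained a modulus of continuity that depends on the decay of the local norms of $B$. They left open the continuity problem for divergence-free drifts in the supercritical region. There the rescaled drifts are unbounded, so the usual reduction of oscillation deteriorates from one scale to the next.

\medskip

Much more is known for $m=1$. H\"older continuity holds for $B\in L^\infty_t\mathrm{BMO}^{-1}_x$ \cite{FV,SSSZ}. Supercritical drifts can create discontinuities if they depend on time, as shown by Silvestre, Vicol and Zlato\v s \cite{SVZ}. In dimensions $d\ge3$ they can do so even if they are stationary \cite{SSSZ,Wu}. Stationary planar drifts are the exception. Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite{SSSZ} found a logarithmic modulus for the elliptic equation with $B\in L^1$, and in \cite{SVZ} this was extended to the Cauchy problem with initial data in $C^2\cap W^{4,1}$.

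For $m>1$, weak solutions have been constructed for some supercritical drifts \cite[Appendix~B]{HKK}, but we know of no continuity theorem that covers a supercritical Lebesgue space. The argument of \cite{SVZ} is linear: $u_t$ solves the same equation as $u$, so it is bounded, and the elliptic estimate applies at each time. When $m>1$, the general contraction principle controls only the $L^1$ norm of $u_t$, and for $m>2$ the time derivative of the Barenblatt solution is unbounded. An $L^1$ right-hand side does not give continuity even for the Laplace equation in the plane.

\medskip

From now on $B=B(x)$. Our first result settles, for stationary drifts, whether a supercritical drift can destroy the continuity of smooth data. A \emph{limit solution} is a limit of classical solutions with smooth drifts (Definition~\ref{D:limit}).

\begin{mainthm}\label{A}
Let $m\ge1$.
\begin{enumerate}
\item[(a)] Let $d=2$, let $B\in L^1_{\rm loc}(\R^2)$ be divergence-free, and let $0\le u_0\in C_c^\infty(\R^2)$. Then limit solutions with initial value $u_0$ exist, and all of them are continuous in $\R^2\times[0,\infty)$.
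\item[(b)] Let $d\ge3$ and $1\le q<d$. There are a divergence-free $B\in L^q(\R^d)$, a function $0\le u_0\in C_c^\infty(\R^d)$ and a corresponding limit solution that becomes discontinuous in finite time.
\end{enumerate}
\end{mainthm}

Part (b) adapts the barrier method of \cite{SVZ,Wu}. The main assertion is (a), and it follows from a local estimate. A \emph{regular solution} is a smooth positive solution of \eqref{PME} with a smooth, stationary, divergence-free drift.

\begin{mainthm}\label{B}
Let $d=2$ and $m\ge1$. Let $u\le M$ be a regular solution in $Q_1$ with
\begin{equation}\label{hypB}
\|B\|_{L^1(K_1\setminus K_{3/4})}\le\Lambda,\qquad \sup_{-1<t\le0}\|u_t(\cdot,t)\|_{L^1(K_1)}\le\Lambda.
\end{equation}
Then $u$ has a modulus of continuity in $Q_{1/2}$ that depends only on $m$, $M$ and $\Lambda$.
\end{mainthm}

The modulus does not depend at all on the drift inside $K_{3/4}$. The proof starts from the maximum and the minimum of $u$ over a time interval. Since the drift is stationary, these envelopes satisfy elliptic inequalities, so there are many circles on which they are almost constant. Inside such a circle the drift drops out of the energy estimates, as in Nash's argument \cite{Nash}, and peaks of $u$ decay.

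This does not exclude a vacuum region that shrinks to a point while the density around it stays constant. To exclude it, we show that persistent oscillation forces the envelopes to be cutoff functions adapted to the drift at every scale. Wide annuli then have small capacity. The mass missing from the vacuum region cannot be supplied across them, and so the surrounding density must drop.

For a range of exponents the assumption on $u_t$ can be removed.

\begin{mainthm}\label{C}
Let $d=2$, $1\le q\le2$ and $1\le m<\frac{3q}{q+1}$. Let $u\le M$ be a regular solution in $Q_1$ with
\[
\|B\|_{L^1(K_1)}+\|B\|_{L^q(K_1\setminus K_{3/4})}\le\Lambda.
\]
There are $p=p(m,q)>1$ and $C=C(m,q,M,\Lambda)$ such that
\begin{equation}\label{utLp}
\sup_{-9/16<t\le0}\|u_t(\cdot,t)\|_{L^p(K_{3/4})}\le C,
\end{equation}
and for distinct points $z,z'\in Q_{1/2}$,
\begin{equation}\label{logmod}
|u^m(z)-u^m(z')|\le C\Big(\log\Big(e+\frac1{|z-z'|}\Big)\Big)^{-1/2}.
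\end{equation}
\end{mainthm}

Thus $B\in L^1$ suffices for $m<3/2$, and every $m<2$ admits supercritical exponents $q$. Even for $m=1$ this goes beyond \cite{SVZ}, because the estimate is local and involves no derivatives of the data. One step of the proof chooses the cutoff function according to the size of $B$ on circles. This device is taken from Bella and Sch\"affner \cite{BS} and Albritton and Dong \cite{AD}.

Theorems~\ref{B} and~\ref{C} are a priori estimates. They do not involve a lower bound for $u$, and so they pass to limits with vacuum and with rough drifts. We make no claim about weak solutions that are not such limits. We also leave open whether rough data become continuous when $m\ge2$. Remark~\ref{R:m3} shows that \eqref{utLp} fails for $m>3$.

\medskip

Section~\ref{S:prelim} collects notation and elementary facts, and Section~\ref{S:energy} contains the energy estimates. Theorems~\ref{B} and~\ref{A}(a) are proved in Section~\ref{S:plane}, Theorem~\ref{C} in Section~\ref{S:local}, and Theorem~\ref{A}(b) in Section~\ref{S:loss}.

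\section{Preliminaries}\label{S:prelim}

\subsection{Notation and useful inequalities}
We write
\[
a=a(u)=mu^{m-1},\qquad \cL f=\Delta f^m+B\cdot\nabla f,\qquad \cA(r,D)=\{r/D<|x|<Dr\},
\]
so that \eqref{PME} reads $u_t=\cL u$. We often use $|s-s'|\le|s^m-s'^m|^{1/m}$ for $s,s'\ge0$.

Let $u$ be a regular solution, $G\in C^{1,1}$, and let $h=h(x)$ be Lipschitz with compact support. Then
\begin{equation}\label{en}
\frac d{dt}\int hG(u)+\int hG''(u)\,a|\nabla u|^2=-\int G'(u)\nabla u^m\cdot\nabla h-\int G(u)B\cdot\nabla h .
\end{equation}
If $G(u)$ and $G'(u)$ vanish on $\partial K_\rho$, the drift disappears:
\begin{equation}\label{en0}
\frac d{dt}\int_{K_\rho}G(u)+\int_{K_\rho}G''(u)\,a|\nabla u|^2=0 .
\end{equation}

In the rest of this subsection $d=2$. For Lipschitz $g$, the Cauchy--Schwarz inequality on circles gives Lebesgue's inequality
\begin{equation}\label{Leb}
\int_r^R\Big(\osc_{\partial K_\rho}g\Big)^2\frac{d\rho}\rho\le2\pi\int_{K_R\setminus K_r}|\nabla g|^2 .
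\end{equation}

\begin{lemma}\label{L:osc}
Let $D>1$ and let $h$ be smooth in $\cA(r,2D)$. Suppose that on every closed concentric subannulus $h$ attains its maximum and minimum on the boundary. Then
\[
\osc_{\cA(r,D)}h\le C(D)\|\nabla h\|_{L^2(\cA(r,2D))}.
\]
\end{lemma}

\begin{proof}
We may take $r=1$. By Fubini's theorem there are circles with radii in $(\frac1{2D},\frac1D)$ and in $(D,2D)$, and a radial segment joining them, along which the integral of $|\nabla h|$ is at most $C(D)\|\nabla h\|_{L^2}$. This bounds the oscillation on the union of the two circles, and hence between them.
\end{proof}

\begin{lemma}\label{L:interp}
Let $\frac12\le R\le1$, and let $f\in W^{1,1}(K_R)$ satisfy $f=\nabla\cdot J+g$. Then for $0<\ell\le\frac12$, with all norms in $L^1(K_R)$,
\[
\|f\|\le C\big(\ell\|\nabla f\|+\ell^{-1}\|J\|+\|g\|\big).
\]
\end{lemma}

\begin{proof}
Cover $K_R$, with bounded overlap, by convex sets $S=K_R\cap(x+K_\ell)$ with $x\in K_R$. Each contains a disc of radius $\ell/2$. So there is $\varphi\in C_c^\infty(S)$ with $0\le\varphi\le1$, $|\nabla\varphi|\le C/\ell$ and $\int\varphi\ge c\ell^2$. By Poincar\'e's inequality,
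\[
\int_S|f|\le C\ell\int_S|\nabla f|+C\Big|\int f\varphi\Big|\le C\int_S\big(\ell|\nabla f|+\ell^{-1}|J|+|g|\big).
\]
Now sum over the cover.
\end{proof}

\subsection{Limit solutions}
Let $d\ge2$ and $0\le u_0\in C_c^\infty(\R^d)$. Let $B_n\in C_c^\infty(\R^d)$ be divergence-free fields that converge to $B$ in $L^1_{\rm loc}$. For $d=2$ every divergence-free $B\in L^1_{\rm loc}$ has such approximations, obtained by mollifying and cutting off its stream function. By \cite{LSU} there is a bounded classical solution $u_n$ with drift $B_n$ and initial value $u_0+\frac1n$, and $\frac1n\le u_n\le\|u_0\|_\infty+\frac1n$.

\begin{definition}\label{D:limit}
A \emph{limit solution} with drift $B$ and initial value $u_0$ is a limit in $L^1_{\rm loc}(\R^d\times[0,\infty))$ of a subsequence of such a sequence $u_n$.
\end{definition}

\begin{lemma}\label{L:limit}
We have $\sup_n\sup_{t\ge0}\|\partial_tu_n(\cdot,t)\|_{L^1(\R^d)}<\infty$. A subsequence of $u_n$ converges to a limit solution. Every limit solution solves the Cauchy problem in distributions and has $\nabla u^m\in L^2_{\rm loc}$.
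\end{lemma}

\begin{proof}
The function $w=\partial_tu_n$ solves $w_t=\Delta(aw)+\nabla\cdot(B_nw)$, so its $L^1$ norm is nonincreasing by Kato's inequality. At $t=0$ the term $B_n\cdot\nabla u_0$ is bounded in $L^1$. So is $\Delta(u_0+\frac1n)^m$, because it has integral zero and is at least $m(u_0+\frac1n)^{m-1}\Delta u_0$. By \eqref{en} with $G(s)=s^{m+1}$ and $h$ the square of a cutoff function, $\nabla u_n^m$ is bounded in $L^2_{\rm loc}$. Hence $u_n^m$ is bounded in $W^{1,1}_{\rm loc}$, and a subsequence converges almost everywhere. Bounded convergence allows us to pass to the limit in the equation.
\end{proof}

\section{Energy estimates}\label{S:energy}

In Sections~\ref{S:energy}--\ref{S:local} we take $d=2$. In Sections~\ref{SS:env}, \ref{SS:inside} and~\ref{S:plane}, $u$ is as in Theorem~\ref{B}, and all constants may depend on $m$, $M$ and $\Lambda$.

\subsection{Envelopes in time}\label{SS:env}
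For a compact interval $I=[t_1,t_2]\subset(-1,0]$, possibly a single point, set
\[
\ou_I(x)=\max_{t\in I}u(x,t),\qquad \uu_I(x)=\min_{t\in I}u(x,t),\qquad f_I=|u_t(\cdot,t_1)|+|u_t(\cdot,t_2)|.
\]
Then $\|f_I\|_{L^1(K_1)}\le2\Lambda$. The next two lemmas use the equation and \eqref{hypB} only at times in $I$.

\begin{lemma}\label{L:env}
The envelopes are locally Lipschitz and satisfy, in distributions,
\begin{equation}\label{envineq}
\cL\ou_I\ge-f_I,\qquad \cL\uu_I\le f_I .
\end{equation}
There is a constant $E$, independent of $I$, such that
\begin{equation}\label{envE}
\int_{K_{3/4}}|\nabla\ou_I^{\,m}|^2+|\nabla\uu_I^m|^2\le E,\qquad \int_{K_1}(\ou_I-\uu_I)\le\Lambda|I| .
\end{equation}
In particular $\int_{K_{3/4}}|\nabla u^m(\cdot,t)|^2\le E$ for every $t$.
\end{lemma}

\begin{proof}
The function $V=\ou_I^{\,m}$ is the maximum of a family that is locally bounded in $C^2$. It is therefore locally semiconvex, and $\Delta V$ is a measure with nonnegative singular part. Let $x$ be a point at which $V$ is twice differentiable, and let the maximum be attained at $t\in I$. Since $V-u^m(\cdot,t)$ has a minimum at $x$, we get $\cL\ou_I(x)\ge\cL u(x,t)=u_t(x,t)$. The last quantity vanishes unless $t$ is an endpoint of $I$. This proves the first inequality in \eqref{envineq}, and the second is symmetric.

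Let $\eta\in C_c^\infty(K_1)$ equal $1$ on $K_{3/4}$. Testing with $\eta^2V$ gives
\[
\int\eta^2|\nabla V|^2\le\int f_I\eta^2V-2\int\eta V\nabla V\cdot\nabla\eta-\frac1{m+1}\int\ou_I^{\,m+1}B\cdot\nabla\eta^2 .
\]
By Young's inequality and \eqref{hypB} the left side is bounded. For $\uu_I$ we test with $\eta^2(M^m-\uu_I^m)$. Finally, $\ou_I-\uu_I\le\int_I|u_t|\,dt$.
\end{proof}

We now fix a point of $Q_{1/2}$ and translate it to the origin. The bounds \eqref{envE} then hold on $K_{1/4}$.

\begin{lemma}[Good circles]\label{L:circle}
For every $\eps>0$ there is $L=L(\eps)\ge2$ with the following property. If $Lr\le\frac14$, there is $\rho\in(r,Lr)$ such that
\[
\osc_{\partial K_\rho}\ou_I\le\eps,\qquad\osc_{\partial K_\rho}\uu_I\le\eps .
\]
If also $|I|\le r^2$, then $\rho$ can be chosen so that $\osc_{\partial K_\rho\times I}u\le\eps$.
\end{lemma}

\begin{proof}
By \eqref{Leb} and \eqref{envE}, the mean of $(\osc_{\partial K_\rho}\ou_I^{\,m})^2+(\osc_{\partial K_\rho}\uu_I^m)^2$ over $(r,Lr)$, with respect to $d\rho/\rho$, is at most $2\pi E/\log L$. If $|I|\le r^2$, the mean of $\min_{\partial K_\rho}(\ou_I-\uu_I)$ is at most $\Lambda/(2\pi\log L)$. Both claims follow for large $L$, since
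\[
\osc_{\partial K_\rho\times I}u\le\osc_{\partial K_\rho}\ou_I+\osc_{\partial K_\rho}\uu_I+\min_{\partial K_\rho}(\ou_I-\uu_I).\qedhere
\]
\end{proof}

\subsection{Estimates inside a circle}\label{SS:inside}
The following De Giorgi iteration uses only \eqref{en0}, so its constants do not involve the drift.

\begin{lemma}\label{L:DG}
Let $z=\pm(u-k)/\omega$ with $\omega>0$, and let $0<\sigma\le1$. Suppose that in $K_\rho\times[t_0,0]$ we have $z\le1$, that $z\le0$ on the lateral boundary, and that $a\ge a_0>0$ on $\{0<z<\sigma\}$. If $0<T\le-t_0$ and
\[
\int_{K_\rho}z_+(\cdot,t_0)\le2^{-8}a_0\sigma^2T,
\]
then $z\le\sigma$ in $K_\rho\times[t_0+T,0]$.
\end{lemma}

\begin{proof}
The identity \eqref{en0} holds with $G(z)$ and $\nabla z$ in place of $G(u)$ and $\nabla u$. By approximation, $\int_{K_\rho}(z-s)_+$ is nonincreasing in time for each $s\ge0$. Put
\[
k_n=\sigma(1-2^{-n}),\qquad d_n=2^{-n-2}\sigma,\qquad g_n=\min\{(z-k_n-d_n)_+,d_n\}.
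\]
Given $t_n$, let $y_n=\int_{K_\rho}(z-k_n)_+(\cdot,t_n)$. Take $G$ vanishing on $(-\infty,0]$ with $G''=\mathbf 1_{(k_n+d_n,k_{n+1})}$. Since $0\le G(z)\le d_n(z-k_n)_+$, there is a time $t_{n+1}\in(t_n,t_n+2^{-n-1}T)$ at which
\[
\|\nabla g_n\|_2^2\le\frac{2^{n+1}d_ny_n}{a_0T}.
\]
At that time $|\{g_n>0\}|\le y_n/d_n$. Using $z\le1$ and Sobolev's inequality, we obtain
\[
d_n^2y_{n+1}\le d_n^2|\{z>k_{n+1}\}|\le\|g_n\|_2^2\le\|\nabla g_n\|_1^2\le\frac{2^{n+1}y_n^2}{a_0T}.
\]
Thus $Y_n=y_n/(a_0\sigma^2T)$ satisfies $Y_{n+1}\le32\cdot8^nY_n^2$ and $Y_0\le2^{-8}$. By induction $Y_n\le8^{-n}Y_0$. Since $t_n<t_0+T$, we have $\int_{K_\rho}(z-\sigma)_+\le y_n\to0$ at all times $t\ge t_0+T$.
\end{proof}

\begin{proposition}\label{P:inside}
Let $Z=K_\rho\times[-\tau,0]$ and $Z'=K_\rho\times[-\tau/2,0]$.
\begin{enumerate}
\item[(a)] For $0<\eps\le M$ there is $\gamma=\gamma(\eps)>0$ such that the following holds for either sign and all $k\in[0,M]$. If $\pm(u-k)\le0$ on the lateral boundary of $Z$ and
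\[
\int_{K_\rho}\big(\pm(u(\cdot,-\tau)-k)\big)_+\le\gamma\tau,
\]
then $\pm(u-k)\le\eps$ in $Z'$.
\item[(b)] For $\delta,A>0$ there is $\theta=\theta(\delta,A)>0$ such that the following holds. If $\rho^2\le A\tau$, $u\le M_0$ in $Z$, and $u\le M_0-\delta$ on the lateral boundary of $Z$, then $u\le M_0-\theta$ in $Z'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Apply Lemma~\ref{L:DG} with $\sigma=\eps/(2M)$, $a_0=m(\eps/2)^{m-1}$ and $T=\tau/2$. For the upper sign take $z=(u-k-\eps/2)/M$. For the lower sign we may assume $k>\eps$, and we take $z=(k-u)/M$.

(b) Let $\theta\le\delta/16$ and set, for $s\le M_0$,
\[
\psi(s)=\log^+\frac{\delta/2}{M_0-s+2\theta}\le N:=\log\frac\delta{4\theta}.
\]
Then $\psi(u)=0$ on the lateral boundary. Since $M_0\ge\delta$, we have $a\ge a_0:=m(\delta/2)^{m-1}$ where $\psi(u)>0$. Let $G$ vanish where $\psi$ does, with $G''=(\psi')^2$. Since $\psi''=(\psi')^2$ on $\{\psi>0\}$, we have $0\le G\le\psi\le N$. So \eqref{en0} gives
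\[
a_0\iint_Z|\nabla\psi(u)|^2\le\pi\rho^2N.
\]
By Poincar\'e's inequality, $\int_{K_\rho}\psi(u)^2\le CA^2\tau N/a_0$ at some time $t_0\in[-\tau,-3\tau/4]$. We have $\psi(u)\ge N/2$ on $\{u>M_0-2\theta\}$, so at time $t_0$ this set has measure at most $CA^2\tau/(a_0N)$. For $\theta$ small, Lemma~\ref{L:DG} applies to $z=(u-M_0+2\theta)/(2\theta)$ with $\sigma=1/2$ and $T=\tau/4$.
\end{proof}

\subsection{A weighted estimate for the time derivative}
The next estimate is needed only for Theorem~\ref{C}. Let $u$ be a regular solution in $Q_1$ with $1\le m<2$. Set $\mu=m-1$, take $p\in(1,2)$ with $p\mu^2<1$, and define
\[
\nu=\frac{p-1}2,\qquad w=u_t,\qquad\Psi=|w|^pu^{-\nu},\qquad
\cD=a\Psi\Big(\frac{|\nabla w|^2}{w^2}+\frac{|\nabla u|^2}{u^2}\Big)\mathbf 1_{\{w\ne0\}} .
\]

\begin{proposition}\label{P:weighted}
Let $\xi(x)$ be Lipschitz with compact support in $K_1$. Let $\vartheta(t)\ge0$ be Lipschitz and vanish near $t=-1$, and put $\eta=\xi^2\vartheta$. Then
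\begin{equation}\label{weighted}
\sup_t\int\eta\Psi+\iint\eta\cD\le C(m,p)\iint\Psi\big(|\eta_t|+a\vartheta|\nabla\xi|^2+|B||\nabla\eta|\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $X=\nabla w/w$ and $Y=\nabla u/u$. Since $B$ is stationary,
\[
(\partial_t-B\cdot\nabla)w=\nabla\cdot\big(aw(X+\mu Y)\big),\qquad(\partial_t-B\cdot\nabla)u=\nabla\cdot(auY).
\]
Where $w\ne0$, the chain rule gives $(\partial_t-B\cdot\nabla)\Psi=\nabla\cdot\cF-a\Psi\mathcal Q$. Here $\cF=a\Psi\big(p(X+\mu Y)-\nu Y\big)$ and
\begin{align*}
\mathcal Q&=p\big((p-1)X-\nu Y\big)\cdot(X+\mu Y)-\nu\big(pX-(\nu+1)Y\big)\cdot Y\\
&=(p-1)\Big(p\Big|X-\frac{1-\mu}2Y\Big|^2+\frac{1-p\mu^2}4|Y|^2\Big).
\end{align*}
Hence $a\Psi\mathcal Q\ge c\cD$ and $|\cF|^2\le Ca\Psi\cD$. Multiplying by $\eta$, integrating by parts and using Young's inequality gives \eqref{weighted}.

To justify the integration across $\{w=0\}$, replace $|w|^p$ by $F_\delta(w)=(w^2+\delta^2)^{p/2}$ and let $\delta\to0$. Fatou's lemma applies to the nonnegative term $aF_\delta''(w)u^{-\nu}|\nabla w|^2$. All other terms involve only $F_\delta$, $F_\delta'$ and $wF_\delta''$, and they converge boundedly.
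\end{proof}

\section{The supercritical regime in the plane}\label{S:plane}

We keep the setting of Sections~\ref{SS:env} and~\ref{SS:inside}. In the first two subsections we assume that for some $\eps>0$ and $r_0\in(0,\frac14)$,
\begin{equation}\label{H}
\osc_{Q_{r_0}}u>20\eps .
\end{equation}
The aim is a lower bound for $r_0$. Constants may depend on $\eps$, but not on $r_0$. We take $L=L(\eps)$ and $\gamma=\gamma(\eps)$ from Lemma~\ref{L:circle} and Proposition~\ref{P:inside}. We fix $\lambda\in(0,\frac12)$ with $\pi M\lambda^2\le\gamma$, and set $D=L/\lambda$.

\subsection{Cutoff functions built from the solution}

\begin{lemma}\label{L:cutoff}
Assume \eqref{H}, and let $r/D\ge r_0$ and $Dr\le\frac14$. Write $\cA=\cA(r,D)$. There is a Lipschitz function $\phi$, equal to $1$ on $K_{r/D}$ and to $0$ outside $K_{Dr}$, such that $\|\nabla\phi\|_2\le C$ and
\begin{equation}\label{cutoff}
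-\int hB\cdot\nabla\phi\le C\Big(\osc_{\cA}h+\|\nabla h\|_{L^2(\cA)}\Big)\quad\text{for every Lipschitz }h .
\end{equation}
\end{lemma}

\begin{proof}
Let $I=[-r^2,0]$. Lemma~\ref{L:circle} gives $\rho_2\in(r,Lr)$ and $c\in[0,M]$ with $|u-c|\le\eps$ on $\partial K_{\rho_2}\times I$. It also gives $\rho_1\in(r/D,\lambda r)$ such that both envelopes oscillate by at most $\eps$ on $\partial K_{\rho_1}$. Put
\[
k^+=\max_{\partial K_{\rho_1}}\ou_I,\qquad k^-=\min_{\partial K_{\rho_1}}\uu_I.
\]
Since $M|K_{\rho_1}|\le\gamma r^2$, Proposition~\ref{P:inside}(a) yields $k^--\eps\le u\le k^++\eps$ in $Q_{r_0}$. By \eqref{H}, $k^+-k^->18\eps$. Therefore
\[
\ou_I\ge c+8\eps\ \text{ on }\partial K_{\rho_1}\qquad\text{or}\qquad\uu_I\le c-8\eps\ \text{ on }\partial K_{\rho_1}.
\]

In the first case let $U=\ou_I$, and let $T$ be a smooth nondecreasing function that is $0$ below $c+2\eps$ and $1$ above $c+3\eps$. In the second case $c\ge8\eps$. We then let $U=\uu_I$, and let $T$ be smooth and nonincreasing, $1$ below $c-3\eps$ and $0$ above $c-2\eps$. In both cases we can arrange $|T'|+|T''|\le C$, and $T'$ is supported in $[2\eps,\infty)$. So $|\nabla U|\le C|\nabla U^m|$ wherever $U$ lies in the support of $T'$.

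Define $\phi=T(U)$ in $S=\{\rho_1<|x|<\rho_2\}$, with $\phi=1$ inside and $\phi=0$ outside. Then $\|\nabla\phi\|_2\le C$ by \eqref{envE}. Let $g=h-\inf_{\cA}h$. The function $g|T'(U)|\mathbf 1_S$ is nonnegative and Lipschitz, with compact support in $S$. Testing the relevant inequality in \eqref{envineq} with it gives, in either case,
\[
-\int gB\cdot\nabla\phi\le\int_Sf_I\,g|T'(U)|-\int_S\nabla U^m\cdot\big(T'(U)\nabla g+gT''(U)\nabla U\big).
\]
By \eqref{envE} the right side is at most $C(\sup_{\cA}g+\|\nabla g\|_{L^2(\cA)})$. Since $\int B\cdot\nabla\phi=0$, this is \eqref{cutoff}.
\end{proof}

Combining these cutoff functions over many scales gives one whose gradient and drift terms are both small.

\begin{proposition}[Small capacity]\label{P:cap}
Assume \eqref{H}. Let $N\ge1$ be an integer, $\rho\ge r_0$, and $R=(2D)^{2N}\rho\le\frac14$. There is a Lipschitz function $0\le h\le1$, equal to $1$ on $K_\rho$ and to $0$ outside $K_R$, such that for every Lipschitz $z$
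\begin{equation}\label{cap}
\|\nabla h\|_2\le\frac C{\sqrt N},\qquad\Big|\int zB\cdot\nabla h\Big|\le\frac C{\sqrt N}\Big(\|\nabla z\|_{L^2(K_R)}+\sup_{K_R}|z|\Big).
\end{equation}
The constant $C$ does not depend on $N$.
\end{proposition}

\begin{proof}
Let $h$ solve $\Delta h=B\cdot\nabla h$ in $\{\rho<|x|<R\}$ with the stated boundary values, and extend it by constants. Put $\kappa=\int|\nabla h|^2>0$. By the maximum principle and the divergence theorem,
\begin{equation}\label{Green}
\int\nabla z\cdot\nabla h+\int zB\cdot\nabla h=\int_{\partial K_\rho}z|\nabla h|-\int_{\partial K_R}z|\nabla h|,
\end{equation}
where the boundary gradients are taken from within the annulus. Since $B$ is divergence-free, the choices $z=1$ and $z=h$ show that
\[
\int_{\partial K_\rho}|\nabla h|=\int_{\partial K_R}|\nabla h|=\kappa.
\]
Thus \eqref{cap} follows from \eqref{Green} once we prove that $\kappa\le C/N$.

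For $1\le j\le N$ let $r_j=(2D)^{2j-1}\rho$, and let $\phi_j$ be given by Lemma~\ref{L:cutoff} at the scale $r_j$. Take $z=\phi_j$ in \eqref{Green}. By \eqref{cutoff} and Lemma~\ref{L:osc},
\[
\kappa=\int\nabla\phi_j\cdot\nabla h-\int hB\cdot\nabla\phi_j\le C\|\nabla h\|_{L^2(\cA(r_j,2D))}.
\]
The annuli $\cA(r_j,2D)$ are disjoint. Squaring and summing gives $N\kappa^2\le C\kappa$.
\end{proof}

\subsection{The alternatives}

\begin{proposition}\label{P:alt}
Assume \eqref{H}. There are $\Gamma>1$ and $\theta>0$, depending only on $\eps$, $m$, $M$ and $\Lambda$, such that for $\Gamma r_0\le s\le\frac14$ either
\begin{equation}\label{alt1}
\sup_{Q_{s/\Gamma}}u\le\sup_{Q_s}u-\theta
\end{equation}
or
\begin{equation}\label{alt2}
\int_{K_s\setminus K_{s/\Gamma}}|\nabla u^m(\cdot,0)|^2\ge\theta .
\end{equation}
\end{proposition}

\begin{proof}
We will choose constants $N$, $L'\ge2$, $\Gamma$ and $\theta$, in this order. Define $r$ and $R$ by
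\[
R=(2D)^{2N}Lr,\qquad s=L'R.
\]
We require $\Gamma\ge2s/r$, so that $r_0\le s/\Gamma\le r/2$. Let $M_0=\sup_{Q_s}u$, and note that $M_0>20\eps$. By Lemma~\ref{L:circle} there are $\rho\in(r,Lr)$ and $c$ with $|u-c|\le\eps$ on $\partial K_\rho\times[-r^2,0]$. If $c<M_0-4\eps$, then Proposition~\ref{P:inside}(b) gives \eqref{alt1} for small $\theta$. So we may assume that
\[
u\ge M_0-5\eps\quad\text{on }\partial K_\rho\times[-r^2,0].
\]

\emph{Step 1: mass is missing at time $-r^2$.} Suppose that $\int_{K_\rho}(M_0-5\eps-u(\cdot,-r^2))_+\le\gamma r^2$. Then Proposition~\ref{P:inside}(a) gives $M_0-6\eps\le u\le M_0$ in $Q_{r_0}$, contrary to \eqref{H}. Hence
\begin{equation}\label{hole}
|\{x\in K_\rho:u(x,-r^2)<M_0-5\eps\}|\ge\gamma r^2/M .
\end{equation}

\emph{Step 2: it is still missing at time $0$.} Let $h$ be given by Proposition~\ref{P:cap} for the radii $Lr$ and $R$, and let
\[
G(y)=25\eps^2-(y-M_0+5\eps)_+^2 .
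\]
This function is concave, and $0\le G(y)\le10\eps(M_0-y)$ for $y\le M_0$. It is constant for $y\le15\eps$, so $\|\nabla G(u)\|_{L^2(K_R)}\le C$ at each time by Lemma~\ref{L:env}. From \eqref{en} and \eqref{cap},
\[
\frac d{dt}\int hG(u)\ge-\frac C{\sqrt N}\qquad\text{for }-r^2<t<0,
\]
where $C$ is independent of $N$, $L'$ and $M_0$. Fix $N$ so that $C/\sqrt N\le5\eps^2\gamma/M$. By \eqref{hole}, $\int hG(u)\ge25\eps^2\gamma r^2/M$ at time $-r^2$. Therefore
\begin{equation}\label{deficit}
\int_{K_R}\big(M_0-u(\cdot,0)\big)\ge\frac{2\eps\gamma r^2}M=:4\delta|K_R| .
\end{equation}
The number $\delta>0$ defined here depends only on $\eps$, $m$, $M$ and $\Lambda$.

\emph{Step 3: a circle on which $u$ stays below $M_0$.} Let $L'=L(\delta)$. By Lemma~\ref{L:circle} there is $\rho'\in(R,s)$ with
\[
\osc_{\partial K_{\rho'}\times[-R^2,0]}u\le\delta.
\]
Define $c'>0$ by letting $(c')^m$ be the mean of $u^m(\cdot,0)$ over $\partial K_{\rho'}$. Choose $\lambda'\in(0,1)$ with $M\lambda'^2\le\delta$, and fix $\Gamma\ge2s/r$ so that also $s/\Gamma\le\lambda'R$.

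Suppose that \eqref{alt2} fails. The Poincar\'e and trace inequalities on $S=K_s\setminus K_{\lambda'R}$ give
\[
\int_S|u^m(\cdot,0)-(c')^m|^2\le C\theta R^2,\qquad\text{and so}\qquad\int_S|u(\cdot,0)-c'|\le C\theta^{1/(2m)}R^2 .
\]
For small $\theta$ the last quantity is at most $\delta|K_R|$. The integral of $|u(\cdot,0)-c'|$ over $K_{\lambda'R}$ is also at most $\delta|K_R|$. Comparing with \eqref{deficit}, we find $c'\le M_0-2\delta$. Thus $u\le M_0-\delta$ on $\partial K_{\rho'}\times[-R^2,0]$. Proposition~\ref{P:inside}(b) with $A=L'^2$ gives \eqref{alt1}, after decreasing $\theta$ once more.
\end{proof}

\subsection{Proof of continuity}

\begin{proof}[Proof of Theorem~\ref{B}]
Fix $\eps>0$. The function
\[
\Theta(s)=\sup_{Q_s}u+\int_{K_s}|\nabla u^m(\cdot,0)|^2,\qquad0<s\le\tfrac14,
\]
takes values in $[0,M+E]$, and both of its terms are nondecreasing. Let $n>(M+E)/\theta$ be an integer and $r_0=\Gamma^{-n}/4$. If \eqref{H} held, Proposition~\ref{P:alt} would give $\Theta(r_0)\le\Theta(\frac14)-n\theta<0$. Hence $\osc_{Q_{r_0}}u\le20\eps$. The radius $r_0$ depends only on $\eps$, $m$, $M$ and $\Lambda$, and the vertex of the cylinder was an arbitrary point of $Q_{1/2}$.
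\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(a)]
By Lemma~\ref{L:limit} it suffices to show that the functions $u_n$ are equicontinuous at each point. At positive times this follows from that lemma and Theorem~\ref{B}, applied after a translation and a fixed parabolic rescaling.

At a point $(x_0,0)$, apply Lemma~\ref{L:circle} around $x_0$ with $I=[0,r^2]$. For each $n$ it gives a circle of radius $\rho\in(r,L(\eps)r)$ on which $u_n$ oscillates by at most $\eps$ during $I$. By the maximum principle,
\[
\osc_{(x_0+K_r)\times[0,r^2]}u_n\le\eps+2L(\eps)r\|\nabla u_0\|_\infty .
\]
The right side is at most $2\eps$ for small $r$, uniformly in $n$.
\end{proof}

\begin{remark}
For a cutoff function $\eta$ we have $\int\eta u_t=\int u^m\Delta\eta-uB\cdot\nabla\eta$. So if $\|B\|_{L^1(K_1)}\le\Lambda$, it is enough in \eqref{hypB} to bound the negative part of $u_t$, or its positive part. In particular, Theorem~\ref{B} covers local solutions that are monotone in time, for every $m\ge1$.
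\end{remark}

\section{Local solutions}\label{S:local}

In this section we prove Theorem~\ref{C}. Its assumptions imply $m<2$, so Proposition~\ref{P:weighted} is available. The exponent $p$ will be taken close to $1$. Constants depend on $m$, $p$, $q$, $M$ and $\Lambda$.

\subsection{The bound on the time derivative}
For $\frac34\le r\le\frac78$ set
\[
\Sigma(r)=1+\sup_{-r^2<t\le0}\int_{K_r}\Psi+\iint_{Q_r}\cD ,
\]
which is finite by \eqref{weighted}. Fix $\frac34\le r<R\le\frac78$ and let $s=R-r$. We will prove that
\begin{equation}\label{goal}
\Sigma(r)\le Cs^{-2}\Sigma(R)^{\beta'}\quad\text{for some }\beta'=\beta'(p,q)<1 .
\end{equation}

\emph{Step 1: decomposition into levels.} For $j\ge0$ let $\eps_j=2^{-j}M$. Choose smooth $\zeta_j\ge0$, supported in $[\eps_j/2,2\eps_j]$, with $|\zeta_j'|\le C/\eps_j$ and $\sum_j\zeta_j^2=1$ on $(0,M]$. Put
\[
\chi_j=\zeta_j^2,\qquad w_j=\chi_j(u)w,\qquad W_j=|w_j|^{p/2},\qquad Z_j=\eps_j^{\nu-\mu}\Sigma(R).
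\]
From the definitions of $\Psi$ and $\cD$,
\begin{equation}\label{levels}
\Psi\le C\sum_j\eps_j^{-\nu}W_j^2,\qquad\sup_{-R^2<t\le0}\int_{K_R}W_j^2+\iint_{Q_R}|\nabla W_j|^2\le CZ_j .
\end{equation}

\emph{Step 2: a bound in a negative norm.} Apply \eqref{en} with $G(y)=(2\eps_j-y)_+^2$ and the square of a fixed space-time cutoff function. Since $G\le4\eps_j^2$ and $\|B\|_{L^1}\le\Lambda$, Young's inequality gives
\[
\iint_{Q_{7/8}\cap\{u<2\eps_j\}}a|\nabla u|^2\le C\eps_j^2 .
\]
By the equation, $w_j=\nabla\cdot J_j+g_j$, where
\[
J_j=\chi_j(u)\nabla u^m+B\int_0^u\chi_j(y)\,dy,\qquad g_j=-\chi_j'(u)\,a|\nabla u|^2 .
\]
It follows that $\|J_j\|_{L^1(Q_R)}+\|g_j\|_{L^1(Q_R)}\le C\eps_j$.

\emph{Step 3: interpolation.} Let $Y_j=\|w_j\|_{L^1(Q_R)}$. Since $|\nabla w_j|=\frac2p|w_j|^{1-p/2}|\nabla W_j|$, H\"older's inequality gives $\|\nabla w_j\|_{L^1(Q_R)}\le CZ_j^{1/2}Y_j^{1-p/2}$. Apply Lemma~\ref{L:interp} at each time and use Young's inequality to get
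\[
Y_j\le C(\ell^2Z_j)^{1/p}+C\eps_j/\ell,\qquad0<\ell\le\tfrac12 .
\]
The ratio $\eps_j^p/Z_j$ is bounded, so we may take $\ell=c(\eps_j^p/Z_j)^{1/(p+2)}$. This yields
\[
Y_j\le C(\eps_j^2Z_j)^{1/(p+2)}.
\]
Ladyzhenskaya's inequality and \eqref{levels} give $\iint_{Q_R}|w_j|^{2p}=\iint_{Q_R}W_j^4\le CZ_j^2$. Interpolating between $L^1$ and $L^{2p}$, with $\tau=\frac{p-1}{2p-1}$, we obtain
\begin{equation}\label{Aj}
A_j:=\iint_{Q_R}W_j^2\le C\eps_j^\alpha Z_j^\beta,\qquad\alpha=\frac{2(1-\tau)}{p+2},\quad\beta=\frac{1-\tau}{p+2}+2\tau .
\end{equation}
As $p\to1$ we have $\alpha\to\frac23$ and $\beta\to\frac13$.

\emph{Step 4: the drift term.} The set $\mathcal G$ of radii $\rho\in(r,R)$ with $\int_{\partial K_\rho}|B|^q\le2\Lambda^q/s$ has measure at least $s/2$. In \eqref{weighted} take
\[
\xi(x)=|\mathcal G\cap(|x|,\infty)|/|\mathcal G|,
\]
and let $\vartheta$ rise linearly from $0$ at $t=-R^2$ to $1$ at $t=-r^2$, being constant otherwise. Then $|\nabla\xi|\le2s^{-1}\mathbf 1_{\mathcal G}(|x|)$. For $\rho\in\mathcal G$, the H\"older inequality and the one-dimensional Gagliardo--Nirenberg inequality give
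\[
\int_{\partial K_\rho}|B|W_j^2\le Cs^{-1/q}\|W_j\|_{L^2(\partial K_\rho)}^{2-1/q}\|W_j\|_{H^1(\partial K_\rho)}^{1/q}.
\]
Integrating in $\rho$ and $t$, we get
\[
\iint|B||\nabla\eta|W_j^2\le Cs^{-2}A_j^{1-\frac1{2q}}Z_j^{\frac1{2q}} .
\]
The other terms on the right of \eqref{weighted} contribute $Cs^{-2}A_j$, which obeys the same bound because $A_j\le CZ_j$. By \eqref{levels} and \eqref{Aj},
\[
\Sigma(r)\le1+Cs^{-2}\Sigma(R)^{\beta'}\sum_j\eps_j^{\alpha'},
\]
where
\[
\beta'=\beta\Big(1-\frac1{2q}\Big)+\frac1{2q},\qquad\alpha'=-\nu+\alpha\Big(1-\frac1{2q}\Big)+(\nu-\mu)\beta' .
\]
As $p\to1$,
\[
\beta'\to\frac{q+1}{3q}<1,\qquad\alpha'\to1-m\,\frac{q+1}{3q}>0 .
\]
Fix $p>1$ so that $p\mu^2<1$, $\beta'<1$ and $\alpha'>0$. Then the series converges, and \eqref{goal} follows.

By Young's inequality, $\Sigma(r)\le\frac12\Sigma(R)+C(R-r)^{-2/(1-\beta')}$. The standard iteration lemma \cite[Chapter~V, Lemma~3.1]{Gia} absorbs the first term on the right and gives $\Sigma(\frac34)\le C$. Since $|u_t|^p\le M^\nu\Psi$, this proves \eqref{utLp}.

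\subsection{The modulus of continuity}
With \eqref{utLp} in hand we can argue at each fixed time, as in \cite{SSSZ,SVZ}. Let $v=u^m(\cdot,t)$. Testing the equation with $v$ times the square of a cutoff function shows that $\int_{K_{5/8}}|\nabla v|^2\le C$. Let $x_0\in K_{1/2}$ and $r\le\frac1{64}$. By \eqref{Leb} there is a disc $S=x_0+K_\rho$, with $r<\rho<\sqrt r$, such that $\osc_{\partial S}v\le C|\log r|^{-1/2}$.

For $k\ge\max_{\partial S}v$, test the equation in $S$ with $g=(v-k)_+$. The drift term vanishes. With $\omega=|S\cap\{v>k\}|$ and $p'=p/(p-1)$, we get
\[
\|\nabla g\|_2^2\le\|u_t\|_{L^p(S)}\|g\|_{p'}\le C\omega^{1/p'}\|\nabla g\|_2 .
\]
Hence $y(k)=\int_S(v-k)_+$ satisfies $y\le C\omega\|\nabla g\|_2\le C(-y')^{1+1/p'}$. Integrating this differential inequality gives $\sup_Sv\le\max_{\partial S}v+C\rho^{2/p'}$. The infimum is treated in the same way, so
\[
\osc_{x_0+K_r}u^m(\cdot,t)\le C|\log r|^{-1/2}.
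\]
By \eqref{utLp}, the means of $u^m$ over $x_0+K_r$ at times $t$ and $t'$ differ by at most $C|t-t'|/r^2$. Taking $r=|t-t'|^{1/4}$ for close times gives \eqref{logmod}. This completes the proof of Theorem~\ref{C}.\qed

\begin{remark}\label{R:m3}
For $m>3$ there is no interior $L^1$ bound on $u_t$, even for bounded drifts. Let $U$ be an off-center Barenblatt solution supported in $K_1$ for $-1\le t\le0$. Take disjoint discs $x_i+K_{2r_i}\subset K_{1/2}$. Let $B=(x-x_i)^\perp/r_i$ on $x_i+K_{r_i}$, cut off radially inside the larger disc. With $\mathcal R_\omega$ the rotation by the angle $\omega$,
\[
u(x,t)=\sum_ir_i^{2/(m-1)}U\big(\mathcal R_{t/r_i}(x-x_i)/r_i,\,t\big)
\]
is a bounded weak solution, and $\|u_t(\cdot,t)\|_{L^1}\ge c\sum_ir_i^{1+2/(m-1)}-C$. For $m>3$ the exponent is less than $2$, so finitely many discs make the sum arbitrarily large.
\end{remark}

\section{Loss of continuity in higher dimensions}\label{S:loss}

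\begin{proof}[Proof of Theorem~\ref{A}(b)]
As in \cite{SVZ,Wu}, we let the flow carry two regions with different values of $u$ to the origin faster than diffusion can act. Write $x=(x',z)\in\R^{d-1}\times\R$ and $e=(0,1)$. Fix $0<\alpha<\min\{d-2,\,d/q-1\}$, so that $b=\frac{1+\alpha}{d-1}<1$. Let $\zeta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a large constant $A$ set
\[
F=\frac A{d-1}\,\frac{\operatorname{sgn}z}{|z|^{1+\alpha}}\,\zeta\Big(\frac{|x'|}{|z|}\Big)\zeta\Big(\frac{|z|}2\Big),\qquad
B=\big(-x'\partial_zF,\ \nabla_{x'}\cdot(x'F)\big).
\]
Define $B_n$ in the same way from $(1-\zeta(n|x|))F$. The fields $B_n$ are smooth, compactly supported and divergence-free. They equal $B$ for $|x|>2/n$, and $|B_n|\le C|x|^{-1-\alpha}$. Hence $B_n\to B$ in $L^q$. In the region $|x'|\le z\le2$ the velocity is
\[
-B=-Az^{-1-\alpha}(b\,x'/z,\,1),
\]
and the flow is symmetric under $z\mapsto-z$.

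Let $\ell'=-A\ell^{-1-\alpha}$ with $\ell(0)=1$. Then $\ell$ reaches $0$ at a finite time $T$, and $\int_0^T\ell^{-2}dt=1/(A\alpha)$. Put $Y=x/\ell-e$ and $Z=z/\ell$. In the region above,
\[
(\partial_t-B\cdot\nabla)Y=A\ell^{-2-\alpha}\big((1-bZ^{-2-\alpha})Y',\ Z-Z^{-1-\alpha}\big).
\]
Choose $\delta\in(0,\frac12]$ with $b(1-\delta)^{-2-\alpha}\le1$. Since $Y=(Y',Z-1)$, we have $(\partial_t-B\cdot\nabla)|Y|^2\ge0$ for $|Y|\le\delta$. By symmetry, the two $C^2$ functions
\[
P_\pm=\big(1-\delta^{-2}|x/\ell\mp e|^2\big)_+^3
\]
satisfy $(\partial_t-B\cdot\nabla)P_\pm\le0$. Direct differentiation also gives $\Delta P_\pm\ge-C\ell^{-2}P_\pm$ and $|\nabla P_\pm|^2\le C\ell^{-2}P_\pm$.

Let $\lambda'=-C_0\ell^{-2}\lambda$ with $\lambda(0)=1$, and set
\[
\psi_+=\lambda P_+,\qquad\psi_-=1+\tfrac1n-\tfrac12\lambda P_- .
\]
We have $0\le\psi_+\le1$ and $\frac12\le\psi_-\le2$. So for a suitable $C_0=C_0(d,m,\delta)$,
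\[
\Delta\psi_+^m\ge-C_0\ell^{-2}\lambda P_+,\qquad\Delta\psi_-^m\le\tfrac12C_0\ell^{-2}\lambda P_- .
\]
Thus $\psi_+$ is a subsolution and $\psi_-$ is a supersolution for the drift $B$. The same holds for $B_n$ as long as $\ell(t)>4/n$. Choose $A$ so large that $\lambda\ge e^{-C_0/(A\alpha)}\ge\frac34$.

Take $u_0\in C_c^\infty$ with $0\le u_0\le1$, equal to $1$ on $e+K_\delta$ and to $0$ on $-e+K_\delta$. By comparison, $\psi_+\le u_n\le\psi_-$ while $\ell(t)>4/n$. The limit solution given by Lemma~\ref{L:limit} therefore satisfies
\[
\tfrac34P_+\le u\le1-\tfrac38P_-\quad\text{a.e. in }\R^d\times(0,T).
\]
We have $P_\pm=1$ at the points $(\pm\ell(t)e,t)$, which converge to $(0,T)$. Hence the essential oscillation of $u$ is at least $\frac18$ in every neighborhood of $(0,T)$.
\end{proof}

\end{document}
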